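\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Index localization for perturbed Dirac operators]
{A Short Proof of Index Localization for Perturbed Dirac Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prokhorenkov and Richardson proved that the index of a Dirac operator $D$ with
a proper perturbation $Z$ is a sum of indices of model operators on $\R^n$, one
for each zero of $Z$. We prove their theorem, in full generality, without
comparing spectra. We couple $D+sZ$ to the model operators through a cutoff
function. The index of the coupled operator is the difference of the two sides
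of the formula, and expanding a square shows that this operator has no kernel
for large $s$. The explicit formula for the local indices then follows by
solving a first order system.
\end{abstract}

\maketitle

\section{Introduction}

In 1982 E. Witten \cite{Wit} showed that adding a large potential to the de
Rham operator reduces global questions about a manifold to computations at the
zeros of the potential. I. Prokhorenkov and K. Richardson \cite{P-R} carried
this out for the index of a general Dirac operator, using semiclassical
eigenvalue asymptotics. In this paper the asymptotics are replaced by one
elementary inequality.

\subsection{Example: a vector field with linear zeros}

The idea is easiest to see in the setting of the Poincar\'e-Hopf theorem. Let
$V$ be a vector field with nondegenerate zeros on a closed manifold $M$, and
let
\[
D_s=d+d^*+s(V^\flat\wedge+V\lrcorner).
\]
Suppose, for this illustration only, that near each zero the metric is
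Euclidean and $V$ is linear. There $D_s$ agrees with an operator $Q_s$ defined
on a union of copies of $\R^n$. The leading potential in $D_s^2$ is $s^2|V|^2$,
and the usual analysis is devoted to the places where it vanishes.

Instead, take a cutoff function $\chi$ that equals $1$ at the zeros and is
supported where the two operators agree, and put
\[
T_s=\begin{pmatrix}D_s&s\chi\\ s\chi&-Q_s\end{pmatrix},
\qquad\text{so that}\qquad
T_s^2=\begin{pmatrix}D_s^2+s^2\chi^2&s\,c(d\chi)\\
-s\,c(d\chi)&Q_s^2+s^2\chi^2\end{pmatrix},
\]
where $c$ is Clifford multiplication. The leading potential is now
$s^2(|V|^2+\chi^2)$, which vanishes nowhere, so $T_s$ has no kernel for large
$s$. On the other hand, if the grading of the second summand is reversed, then
$T_s$ is odd and has index $\ind(D_s)-\ind(Q_s)$. The two indices must
therefore be equal.

\subsection{The content of the paper}

We prove both main results of \cite{P-R} under their original hypotheses.
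Theorem \ref{main} below is \cite[Theorem 5.1]{P-R}. It states that if $Z$ is a
proper perturbation of a Dirac operator $D$, then
\[
\ind(D)=\sum_{Z(p)=0}\ind_{\R^n}(D(p)),
\]
where $D(p)$ is obtained by freezing the symbol of $D$ and linearizing $Z$ at
$p$. Theorem \ref{explicit} is \cite[Theorem 5.4]{P-R}. It evaluates the
summands by linear algebra when the first derivatives of $Z$ anticommute.

Section \ref{setup} contains the definitions and lists the textbook facts that
we use. No result of \cite{P-R} is assumed, nor is any localization, excision
or index theorem. In Section \ref{localization} we prove the lower bound for
$T_s$. The error made in passing from $D+sZ$ to its model is absorbed in the
same inequality, so the metric, the connection and $Z$ are never modified.
Section \ref{Rn} shows that the model operators are Fredholm. The two theorems
are deduced in Section \ref{calculations}, and Section \ref{example} recovers
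the Poincar\'e-Hopf theorem in all dimensions.

\subsection{Review of literature}

The proof in \cite{P-R} rests on a theorem of M. Shubin \cite{Shu1},
\cite{Shu2}, according to which the low eigenvalues of $s^{-1}(D+sZ)^2$
converge, with multiplicities, to those of a matrix harmonic oscillator; see
\cite[Chapter 11]{C-F-K-S} for the underlying variational method. The method of
J.-M. Bismut and G. Lebeau \cite{B-L}, presented for vector fields by W. Zhang
\cite{Zh}, constructs an approximate kernel and estimates the operator on its
orthogonal complement. M. Maridakis \cite{Mar} used a related analysis to
localize the index to submanifolds. For Morse functions, O. Mohsen \cite{Moh}
obtained the convergence of eigenvalues from the theory of Lie groupoids.

One can also approach the formula through excision. An elementary version is
given by H. Fukaya et al.\ in \cite[Section 2]{Fuk}; it uses two partitions of
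unity, a spectral gap, and injections in both directions between spectral
subspaces. The relative index theorems of M. Gromov and H. B. Lawson \cite{G-L}
and of U. Bunke \cite{Bun} proceed by cutting and pasting. These results concern
operators that coincide on an open set, so one must first deform the data to
the model near each zero. After cutting and pasting, one must also prove a
vanishing theorem for the leftover pieces.

Our argument consists of a vanishing theorem alone. It needs no preliminary
deformation and no gluing, and it uses no spectral projection, spectral gap,
min-max principle or approximate eigensection.

The device of proving that two indices agree by coupling the operators into an
invertible one is not new. It comes from the standard proof that a $K$-theory
cycle and its opposite add up to zero. The closest uses known to us are due to
S. Aoki et al.\ \cite{Aok} and to M. Furuta and S. Matsuo \cite{F-M}, who couple
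a continuum Dirac operator to a Wilson-Dirac operator and prove that the kernel
vanishes. S. Cecchini and R. Zeidler \cite{C-Z} use a similar off-diagonal
potential for two bundles over one manifold that are identified outside a
compact set. What we contribute is the application of this device to $D+sZ$ and
its linearization, with the estimate of Proposition \ref{coupled}. The
arguments of Section \ref{Rn} and the factorization of the harmonic oscillator
in Section \ref{calculations} are classical, and are included to make the proof
complete.

\section{Perturbed Dirac operators}\label{setup}

\subsection{Preliminaries and notation}

Let $M$ be a closed Riemannian manifold of dimension $n$, and let
$E=E^+\oplus E^-$ be a graded, self-adjoint, Hermitian Clifford module over
$M$. Thus Clifford multiplication $c(\xi)$ by a vector or covector is odd and
skew-adjoint, and $c(\xi)^2=-|\xi|^2$. The Dirac operator $D$ is odd, formally
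self-adjoint and of first order, and $[D,f]=c(df)$ for smooth functions $f$. A
superscript $\pm$ on an operator denotes its restriction to even or odd
sections, and
\[
\ind(D)=\dim\ker D^+-\dim\ker D^-.
\]
We write $|\cdot|$ for pointwise norms, $\|\cdot\|$ for $L^2$ norms, and $H^1$
for the first Sobolev space. We use the following standard facts; see
\cite[Chapter III]{L-M} and \cite[Section 19.1]{Hor}.

\begin{enumerate}
\item[(F1)] The operator $D^\pm:H^1(M,E^\pm)\to L^2(M,E^\mp)$ is Fredholm, of
index $\pm\ind(D)$. Distributional solutions of a homogeneous elliptic equation
with smooth coefficients are smooth.

\item[(F2)] On a closed manifold or a Euclidean ball, the inclusion
$H^1\subset L^2$ is compact.

\item[(F3)] Let $P$ be a bounded operator between Hilbert spaces. If
$\|v\|\le C(\|Pv\|+\|Kv\|)$ for all $v$ and some compact operator $K$, then $P$
has finite-dimensional kernel and closed range. If $P$ is Fredholm, then every
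compact perturbation of $P$ is Fredholm with the same index.
\end{enumerate}

\subsection{Proper perturbations}

Let $Z$ be a smooth, odd, self-adjoint endomorphism of $E$, and put $D_s=D+sZ$
for $s>0$. A point of $M$ is \emph{singular} if $Z$ is not invertible there.

\begin{definition}[\cite{P-R}]
The map $Z$ is a \textbf{proper perturbation} of $D$ if
\begin{enumerate}
\item $D_s^2-D^2$ has order zero, that is, $B=DZ+ZD$ is a bundle map;
\item at each singular point $p$ we have $Z(p)=0$, and in coordinates centered
at $p$ there is $\kappa>0$ such that $|Z(x)\alpha|\ge\kappa|x||\alpha|$ for all
small $x$ and all $\alpha\in E_x$.
\end{enumerate}
\end{definition}

From now on $Z$ is proper. The set $\Sigma$ of singular points is closed and
discrete, hence finite; it may be empty. At each $p\in\Sigma$ we choose
coordinates centered at $p$ with $\partial_1,\dots,\partial_n$ orthonormal at
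$p$, for instance the normal coordinates used in \cite{P-R}. We also choose a
unitary, grading-preserving trivialization of $E$ near $p$ with fiber $E_p$.
Define endomorphisms of $E_p$ by
\[
c_j=c(\partial_j)|_p,\qquad Z_j=(\partial_jZ)(0),\qquad
\overline Z(x)=\sum_jx_jZ_j .
\]
Since $B$ is a bundle map, $c(dx_j)Z+Zc(dx_j)=[B,x_j]=0$. We differentiate this
identity at $0$, where $Z$ vanishes, and we note that
$\overline Z(x)=\lim_{t\to0}Z(tx)/t$. This gives
\begin{equation}\label{linear}
c_jZ_k+Z_kc_j=0,\qquad |\overline Z(x)\alpha|\ge\kappa|x||\alpha|
\end{equation}
for all $j,k$, all $x\in\R^n$ and all $\alpha\in E_p$.

\subsection{The model operators}

The model operator at $p\in\Sigma$ is
\[
D(p)=\sum_jc_j\partial_j+\sum_jx_jZ_j ,
\]
acting on $E_p$-valued functions on $\R^n$. Its index is
\[
\ind_{\R^n}(D(p))=\dim\ker_{L^2}D(p)^+-\dim\ker_{L^2}D(p)^- .
\]
Section \ref{Rn} shows that these dimensions are finite and that their
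difference is a Fredholm index.

To treat all singular points together, let $N=\Sigma\times\R^n$, and let
$F\to N$ be the graded bundle with constant fiber $E_p$ over $\{p\}\times\R^n$.
On sections of $F$ put
\[
Q_s=\sum_jc_j\partial_j+s\overline Z,
\]
so that $Q_1=\bigoplus_pD(p)$. This operator is odd, elliptic and formally
self-adjoint. By the definition of $B$ and by \eqref{linear},
\begin{equation}\label{squares}
D_s^2=D^2+sB+s^2Z^2,\qquad
Q_s^2=-\sum_j\partial_j^2+s\sum_jc_jZ_j+s^2\overline Z^2 .
\end{equation}
Let $C_1$ be a common bound for $|B|$ and $|\sum_jc_jZ_j|$. Then for
$u\in C^\infty(M,E)$ and $v\in C_c^\infty(N,F)$,
\begin{align}
\|D_su\|^2&\ge s^2\|Zu\|^2-C_1s\|u\|^2,\label{lowerD}\\
\|Q_sv\|^2&\ge\|\nabla v\|^2+s^2\|\overline Zv\|^2-C_1s\|v\|^2,\label{lowerQ}
\end{align}
where $\nabla v=(\partial_1v,\dots,\partial_nv)$.

\section{Localization}\label{localization}

Let $U$ be the union of the coordinate balls $|x|<r$ about the singular points,
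with $r$ small enough that they are disjoint. We regard $U$ as an open subset
of both $M$ and $N$. Let $g$ be the matrix of the metric in our coordinates. We
identify a section $u$ of $E|_U$, written in the chosen trivialization, with
the section $(\det g)^{1/4}u$ of $F|_U$. This identification preserves the
$L^2$ inner product, the grading and the matrix of $Z$. Under it,
\[
D=\sum_ja_j(x)\partial_j+b(x),\qquad a_j(0)=c_j,
\]
with smooth matrix coefficients. Hence on $U$
\[
D_s-Q_s=b+R_s,\qquad R_s=\sum_j(a_j-c_j)\partial_j+s(Z-\overline Z).
\]
Here $a_j-c_j=O(|x|)$ and $Z-\overline Z=O(|x|^2)$. It follows from
\eqref{linear} that $|R_sv|\le C_0|x|\,(|\nabla v|+s|\overline Zv|)$ for small
$x$, with $C_0$ independent of $s$ and $v$. We now fix $r$ so small that
\begin{equation}\label{remainder}
|R_sv|^2\le\tfrac14\left(|\nabla v|^2+s^2|\overline Zv|^2\right)
\quad\text{on $U$, for all $s>0$.}
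\end{equation}

Next fix a real function $\chi\in C_c^\infty(U)$ that equals $1$ at each
singular point. Neither $r$ nor $\chi$ depends on $s$. There is $\delta>0$ such
that
\begin{equation}\label{positive}
Z^2+\chi^2\ge\delta\ \text{ on }M,\qquad
\overline Z^2+\chi^2\ge\delta\ \text{ on }N.
\end{equation}
Indeed, both endomorphisms are positive definite at every point, $M$ is
compact, and $\overline Z^2\ge\kappa^2|x|^2$.

Multiplication by $\chi$, followed by extension by zero, maps $L^2(N,F)$ to
$L^2(M,E)$ and also maps $L^2(M,E)$ to $L^2(N,F)$. These two maps are adjoint
to each other, and we denote both by $\chi$. Define the \emph{coupled operator}
by
\[
T_s(u,v)=(D_su+s\chi v,\ s\chi u-Q_sv).
\]

\begin{proposition}\label{coupled}
There is a constant $C$ such that for all $s>0$ and all
$w=(u,v)\in C^\infty(M,E)\oplus C_c^\infty(N,F)$,
\[
\|T_sw\|^2\ge\left(\tfrac12\delta s^2-Cs\right)\|w\|^2 .
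\]
\end{proposition}

\begin{proof}
Expanding the squares and using the symmetry of $D_s$, we get
\begin{align*}
\|T_sw\|^2={}&\|D_su\|^2+\|Q_sv\|^2+s^2\|\chi u\|^2+s^2\|\chi v\|^2\\
&+2s\operatorname{Re}\langle u,(D_s\chi-\chi Q_s)v\rangle .
\end{align*}
We have $D_s\chi-\chi Q_s=c(d\chi)+\chi b+\chi R_s$. Let $C_2$ be a bound for
$|c(d\chi)+\chi b|$. The absolute value of the cross term is at most
\begin{align*}
&2C_2s\|u\|\|v\|+2s\|\chi u\|\,\|R_sv\|_{L^2(U)}\\
&\qquad\le C_2s\|w\|^2+\tfrac12s^2\|\chi u\|^2+2\|R_sv\|_{L^2(U)}^2\\
&\qquad\le C_2s\|w\|^2+\tfrac12\left(s^2\|\chi u\|^2+\|\nabla v\|^2
+s^2\|\overline Zv\|^2\right),
\end{align*}
by \eqref{remainder}. Together with \eqref{lowerD} and \eqref{lowerQ}, this
yields
\[
\|T_sw\|^2\ge\tfrac12s^2\left(\|Zu\|^2+\|\chi u\|^2+\|\overline Zv\|^2
+\|\chi v\|^2\right)-(C_1+C_2)s\|w\|^2 .
\]
Now apply \eqref{positive}.
\end{proof}

\section{The local index on $\R^n$}\label{Rn}

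As in \cite{P-R}, the domain of the model operators is the Hilbert space
$\mathcal H=\mathcal H^+\oplus\mathcal H^-$ of sections of $F$ for which
\[
\|v\|_{\mathcal H}^2=\|v\|^2+\|\nabla v\|^2+\big\||x|v\big\|^2<\infty .
\]
Cutting off and mollifying shows that $C_c^\infty(N,F)$ is dense in
$\mathcal H$. The operator $Q_s:\mathcal H\to L^2$ is bounded. The inclusion
$\mathcal H\subset L^2$ is compact, by (F2) and the bound
$\int_{|x|>\rho}|v|^2\le\rho^{-2}\|v\|_{\mathcal H}^2$.

\begin{proposition}\label{model}
For each $s>0$, every $L^2$ solution of $Q_sv=0$ lies in $\mathcal H$, and
$Q_s^\pm:\mathcal H^\pm\to L^2(N,F^\mp)$ is Fredholm, of index
$\pm\sum_{p\in\Sigma}\ind_{\R^n}(D(p))$.
\end{proposition}

\begin{proof}
By \eqref{linear}, \eqref{lowerQ} and density, there is a constant $C(s)$ with
\begin{equation}\label{apriori}
\|v\|_{\mathcal H}\le C(s)\left(\|Q_sv\|+\|v\|\right),\qquad v\in\mathcal H .
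\end{equation}
By (F3), $Q_s^\pm$ has finite-dimensional kernel and closed range.

Let $v\in L^2$ satisfy $Q_sv=0$ as a distribution; it is smooth by (F1). Choose
$\eta\in C_c^\infty(\R^n)$ equal to $1$ on the unit ball, and put
$\eta_k(x)=\eta(x/k)$ for $k\ge1$. The sections
$Q_s(\eta_kv)=\sum_j(\partial_j\eta_k)c_jv$ are bounded in $L^2$, so by
\eqref{apriori} the sections $\eta_kv$ are bounded in $\mathcal H$. Since
$\eta_kv=v$ on $|x|<k$, we conclude that $v\in\mathcal H$.

The orthogonal complement of the range of $Q_s^\pm$ consists of the $L^2$
solutions with values in $F^\mp$, so it equals $\ker Q_s^\mp$. Thus $Q_s^\pm$
is Fredholm, of index $\pm(\dim\ker Q_s^+-\dim\ker Q_s^-)$. Finally, the
dilation $v(x)\mapsto v(\sqrt s\,x)$ maps $\ker Q_1^\pm$ isomorphically onto
$\ker Q_s^\pm$, and $Q_1=\bigoplus_pD(p)$.
\end{proof}

\section{Index calculations}\label{calculations}

The coupled operator extends continuously to two bounded operators
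\[
T_s^\pm:H^1(M,E^\pm)\oplus\mathcal H^\mp\longrightarrow
L^2(M,E^\mp)\oplus L^2(N,F^\pm).
\]
The terms $sZ$ and $s\chi$ are bounded on $L^2$, hence compact as maps from
$H^1(M,E)$ or $\mathcal H$ to $L^2$. So $T_s^\pm$ is a compact perturbation of
$D^\pm\oplus(-Q_s^\mp)$. By (F1), (F3) and Proposition \ref{model}, it is
Fredholm, of index
\[
\pm\Big(\ind(D)-\sum_{p\in\Sigma}\ind_{\R^n}(D(p))\Big).
\]
The inequality of Proposition \ref{coupled} extends by density to
$H^1(M,E)\oplus\mathcal H$. For $s>2C/\delta$ it shows that $T_s^+$ and $T_s^-$
are both injective, so neither index is positive. The two indices are negatives
of each other, so both are zero. We have proved the following theorem.

\begin{theorem}[{\cite[Theorem 5.1]{P-R}}]\label{main}
Let $D$ be the Dirac operator of a graded, self-adjoint, Hermitian Clifford
module over a closed Riemannian manifold, and let $Z$ be a proper perturbation
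of $D$ with singular set $\Sigma$. Then
\[
\ind(D)=\sum_{p\in\Sigma}\ind_{\R^n}(D(p)),\qquad
D(p)=\sum_jc_j\partial_j+\sum_jx_jZ_j .
\]
In particular, $\ind(D)=0$ if $\Sigma$ is empty.
\end{theorem}

Now fix $p\in\Sigma$, and suppose that $Z_jZ_k=-Z_kZ_j$ for $j\ne k$. Put
$L_j=c_jZ_j$. By \eqref{linear}, $L_j$ is even and Hermitian, and
$L_j^2=Z_j^2$. For $j\ne k$, each of $c_j,Z_j$ anticommutes with each of
$c_k,Z_k$, so $L_j$ and $L_k$ commute. Since
$\overline Z^2=\sum_jx_j^2L_j^2$, formula \eqref{squares} becomes
\[
D(p)^2=\sum_j\left(-\partial_j^2+L_j+x_j^2L_j^2\right)
=\sum_j(\partial_j-x_jL_j)^*(\partial_j-x_jL_j).
\]
Therefore
\[
\|D(p)v\|^2=\sum_j\|(\partial_j-x_jL_j)v\|^2
\]
for smooth, compactly supported $v$, and by density whenever
$\|v\|_{\mathcal H}<\infty$. By Proposition \ref{model}, an $L^2$ solution of
$D(p)v=0$ thus satisfies $\partial_jv=x_jL_jv$ for every $j$. As the $L_j$
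commute, this says that
\[
v(x)=\exp\Big(\tfrac12\sum_jx_j^2L_j\Big)\alpha
\]
for some $\alpha\in E_p$. Decompose $E_p$ into the mutually orthogonal joint
eigenspaces of the $L_j$. A function of this form is square integrable exactly
when $\alpha$ lies in the sum of those joint eigenspaces on which all $n$
eigenvalues are negative. In that case it is a sum of Gaussians, so it has
finite $\mathcal H$ norm and is annihilated by $D(p)$. It takes values in
$E_p^\pm$ exactly when $\alpha\in E_p^\pm$. Combining this with Theorem
\ref{main} gives the explicit formula.

\begin{theorem}[{\cite[Theorem 5.4]{P-R}}]\label{explicit}
In the setting of Theorem \ref{main}, suppose that $Z_jZ_k=-Z_kZ_j$ for
$j\ne k$ at each $p\in\Sigma$. Let $L_j^\pm(p)$ be the restriction of $c_jZ_j$
to $E_p^\pm$, and put
\[
W_p^\pm=\bigcap_{j=1}^n\ \bigoplus_{\lambda<0}
\ker\left(L_j^\pm(p)-\lambda\right).
\]
Then $\ker_{L^2}D(p)^\pm\cong W_p^\pm$, and
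\[
\ind(D)=\sum_{p\in\Sigma}\left(\dim W_p^+-\dim W_p^-\right).
\]
\end{theorem}

\section{Example: the de Rham operator}\label{example}

Let $E=\Lambda^\bullet T^*M\otimes\mathbb C$, graded by the parity of the
degree, and put
\[
c(\xi)=\xi^\flat\wedge-\,\xi\lrcorner,\qquad
\hat c(\xi)=\xi^\flat\wedge+\,\xi\lrcorner .
\]
Then $D=d+d^*$, and $\ind(D)$ is the Euler characteristic by Hodge theory. Each
$\hat c(\xi)$ is self-adjoint, has square $|\xi|^2$, and anticommutes with every
$c(\xi')$. Hence $Z=\hat c(V)$ is a proper perturbation for any vector field
$V$ with nondegenerate zeros and any metric.

Let $A:T_pM\to T_pM$ be the derivative of $V$ at a zero $p$. We use the polar
decomposition of $A$; compare \cite{Shu2} and \cite[Chapter 4]{Zh}. It provides
orthonormal bases $(e_j)$ and $(f_j)$ with $Ae_j=\lambda_jf_j$ and
$\lambda_j>0$. In coordinates with $\partial_j|_p=e_j$, the matrices
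$Z_j=\lambda_j\hat c(f_j)$ anticommute, and $L_j=\lambda_jS_j$ for the
commuting involutions $S_j=c(e_j)\hat c(f_j)$.

The invertible map $c(e_j)$ anticommutes with $S_j$ and commutes with the other
$S_k$. So the $2^n$ joint eigenspaces of the $S_j$ have equal dimensions, and
each is a line because $\dim E_p=2^n$. Moreover, $c(e_j)\hat c(e_j)$ acts on a
monomial in the $e_k^\flat$ by $1$ if the monomial contains $e_j^\flat$, and by
$-1$ otherwise. Thus on forms of degree $q$,
\[
S_1\cdots S_n=(\sign\det A)\prod_jc(e_j)\hat c(e_j)=(\sign\det A)(-1)^{n-q}.
\]
On the line where every $S_j$ equals $-1$, the left side is $(-1)^n$. This line
is therefore even if $\det A>0$ and odd if $\det A<0$. In other words,
$\dim W_p^+-\dim W_p^-=\sign\det A$, and Theorem \ref{explicit} yields the
following.

\begin{corollary}[Poincar\'e-Hopf theorem]
Let $V$ be a smooth vector field with nondegenerate zeros on a closed manifold
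$M$. Then the Euler characteristic of $M$ equals
$\sum_{V(p)=0}\sign\det\left(\partial V_i/\partial x_j\right)(p)$.
\end{corollary}

\end{document}
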